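\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\Cov{{\rm Cov}}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cM{{\cal M}}

\title{Diffusion and Aggregation in a Solvable Stock Market:\\
Cubic Tails and Volatility Memory with Exponent 1/4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a lattice market whose traders diffuse, form a coalition on each site
and move the price by the square root of the excess demand. It is a variant of
Castiglione's model, in which the simulated volatility correlation has exponent
0.013, against an empirical 0.1--0.3. Here a coalition is held together by a tree
of contacts, and only the leaves can walk away. No power law is put in and no
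parameter is tuned.
\\
We prove that returns and averaged volatility have tail exponent exactly 3.
With $N$ agents, the autocorrelation of absolute returns decays as $\tau^{-1/4}$
throughout $1\ll\tau\ll N^2$. On the infinite lattice it decays as
$(\log\tau/\tau)^{1/4}$. The amplitudes are explicit. For symmetric decisions the
price is a martingale and long-horizon returns are Gaussian. The main step is a sharp
equilibrium decay law for the condensing zero-range process in two dimensions.

\smallskip\noindent
{\it keywords}: Financial market, agent-based models, lattice gas, zero-range
process, inverse cubic law, long memory.
\end{abstract}

\section{Introduction}
Microscopic models of financial markets are commonly tested against two numbers.
The cumulative distributions of returns and of volatility have tail exponent
close to 3 \cite{Gopi,Liu}. The autocorrelation of volatility decays with a small
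exponent, which \cite{Cas} puts between 0.1 and 0.3.

In Castiglione's model \cite{Cas} traders walk on a planar lattice, and those on
a common site tend to follow a leader. Its simulations give fat tails, with a
fitted exponent 2.8 in the central part of the histogram. The volatility
correlation, however, has slope 0.013, and the volatility distribution is also
left unmatched.

Other models explain parts of the picture. In \cite{CB,EZ} clusters of traders
have size exponent $5/2$ when a parameter is at or near a critical value. With
square-root impact \cite{Zhang}, orders of such sizes give the cubic law
\cite{Gabaix}. In \cite{BGM} long memory is traced to the return times of random
walks. In \cite{Wagner} herding gives an adjustable tail exponent and an
exponentially decaying correlation, while in \cite{KG} birth--death herding
gives two power laws whose exponents are set by parameters. Among recent works,
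\cite{MK} derives several market exponents from one input, the persistence of the
order flow. In \cite{SFK} the cubic law comes from power-law metaorders, and
volatility clustering is found numerically but not proved.

The purpose of this paper is to derive both numbers from diffusion and
aggregation. We keep the lattice, the site coalitions and the price rule of
\cite{Cas}, simplify the trading decisions, and change the way agents leave a
coalition. The exponents are then 3 and $1/4$ for all values of the parameters.
We know of no published agent-based model for which empirical values of both
exponents are proved without a power-law input or a tuned parameter.

The coalition sizes form a zero-range process. It is known that such a process
keeps itself critical by storing its excess particles in a condensate
\cite{BBJ,GSS,Janson}, as random forests do \cite{LP}. Our contribution is the
time correlation. Godr\`eche and Luck \cite{GL} computed it for the occupation
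number by a scaling argument, in mean field and with finite variance. The Bessel
equation below comes from their work. Rigorous results cover non-condensing rates
\cite{JLQY} and, on a finite graph, the macroscopic motion at times $N^2$ and beyond
\cite{BL,BCL}. We obtain exact asymptotics on the lattice, in the case of infinite
variance that the cubic law requires. In the plane the mean-field law acquires a
logarithmic factor, whose coefficient is set by the distance between large
coalitions.

Section \ref{md} defines the model. Section \ref{discussion} states and proves the
results, and section \ref{conclusions} lists their limits.

\section{Model description}\label{md}
The agents live on the triangular lattice $V$, where each site has six
neighbours. Site $x$ holds a coalition of $\eta_x\ge1$ agents. We consider two
settings.

\paragraph{Closed market}
$V$ is an $L\times L$ torus with $L\ge3$ fixed, and the number $N$ of agents is
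large. This corresponds to the regime $N\gg L^2$ of \cite{Cas}. A coalition with more than
$N/2$ members acts as market maker: it fills orders and submits none. All other
coalitions trade. We put $\Lambda=V\setminus\{0\}$.

\paragraph{Extended market}
$V$ is the infinite lattice. The stock is traded by the coalitions in a fixed
finite set $\Lambda$, whatever their size.

\subsection{Trading strategy}\label{trading}
Trading takes place at times $t\Delta$, with $t$ an integer and $\Delta>0$ arbitrary.
All members of the coalition at $x$ execute the decision
$\phi_t(x)\in\{+1,0,-1\}$ of their leader. The vectors $\phi_t$ are independent,
identically distributed and independent of the motion of the agents. Their
components have a common law, with activity $\alpha=\P(\phi_t(x)\ne0)>0$. On the
torus their joint law is translation invariant. Decisions within one step may be
correlated, as when fundamentalists read the same news. The excess demand and the
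return are
\begin{equation}
D_t=\sum_{x\ {\rm trading}}\phi_t(x)\,\eta_x(t\Delta),\qquad
r_t={\rm sign}(D_t)\sqrt{|D_t|}.
\end{equation}

If one randomly chosen site is called at each step, $|r_t|$ does not depend on the
direction of the order. In that case our results on absolute returns hold for
\emph{any} rule that chooses between buying and selling. This includes
fundamentalist and chartist rules that use the whole price history.

\subsection{Collective formation and diffusion}\label{aggregate}
The walkers of \cite{Cas} are independent, so coalition sizes are binomial. We let
them interact as follows. Each coalition of $n\ge2$ members holds meetings at a
constant rate.

\vskip0.2cm\noindent
(a) At each meeting the members are linked by a new, uniformly random tree.

\vskip0.2cm\noindent
(b) One end of one link is chosen uniformly. If the agent there has no other
link, that agent moves to a uniformly chosen neighbouring site.

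\vskip0.2cm\noindent
Agents may also have preferences about their number of contacts. Let $\omega(k)$,
$k\ge0$, be any weights bounded away from $0$ and $\infty$. The tree is then drawn
with weight $\prod_i\omega(\deg i)$, and a chosen leaf whose partner has degree $k$
leaves with probability proportional to $\omega(k-1)/\omega(k)$.

Let $n!\,w_n$ be the total weight of the trees on $n$ members. A tree with a marked
leaf is determined by the leaf, its partner and a tree on the other $n-1$ members.
The departure rate is therefore proportional to
\[
\frac{n(n-1)\cdot(n-1)!\,w_{n-1}}{2(n-1)\cdot n!\,w_n}=\frac{w_{n-1}}{2w_n}.
\]
By Pr\"ufer's count of trees with given degrees,
\[
w_n=\frac{[z^{n-2}]f(z)^n}{n(n-1)},\qquad f(z)=\sum_{k\ge0}\omega(k+1)\frac{z^k}{k!}.
\]
Choose $z_0>0$ so that the law with generating function $f(z_0z)/f(z_0)$ has
mean 1. The local central limit theorem gives
$w_n\sim{\rm const}\,(f(z_0)/z_0)^n n^{-5/2}$. Hence, in a suitable time unit, the
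departure rate is
\begin{equation}\label{rate}
g(n)=\frac{\nu(n-1)}{\nu(n)},\qquad \nu(0)=0,\qquad \nu(n)\sim c\,n^{-b},
\end{equation}
where $\nu$ is a positive probability law on $\{1,2,\dots\}$ and $b=5/2$ \emph{for
every} $\omega$. Let $\rho_c$ be the mean of $\nu$. For uniform trees
$\nu(n)=2n^{n-2}e^{-n}/n!$, $c=\sqrt{2/\pi}$ and $\rho_c=2$. Our proofs use only
(\ref{rate}) and $2<b<3$, so we work in that generality.

By (\ref{rate}), the product law $\nu(\eta)=\prod_x\nu(\eta_x)$ is reversible. The
closed market is taken in its stationary state $\pi(\eta)=\nu(\eta)/Z_N$ on
$\sum_x\eta_x=N$. The extended market is taken in the product state. That choice
needs no tuning of the density. If $L\to\infty$ and $N/L^2\to\rho$, for any
$\rho\ge\rho_c$, then any fixed set of occupation numbers converges under $\pi$ to
independent variables of law $\nu$ \cite{GSS,Janson}.

Below, $\E$ and $\|\cdot\|$ denote expectation and $L^2$ norm in the stationary
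state, and $\E_\nu$ refers to the product law. Constants $C$ may change from line
to line. Let $\cM_o=\{\eta_o>N/2\}$, and on this event let $S=N-\eta_o$. We shall use
the following standard fact.

\begin{lemma}\label{static}
In the closed market, the probability that no coalition has a majority is
$O(N^{1-b})$. On $\cM_o$,
\[
\pi(\eta)=L^{-2}H\prod_{x\ne o}\nu(\eta_x),\qquad H=L^2\nu(N-S)/Z_N.
\]
The factor $H$ is bounded uniformly in $N$, and $H\to1$ uniformly on any range $S=o(N)$.
\end{lemma}
\begin{proof}
Without a majority, the largest coalition has at least $N/L^2$ members and another
has at least $N/(2L^2)$. Summing over all sizes but the largest bounds the weight of
these states by $C\nu(N)N^{1-b}$. Each $\cM_o$ has weight
$\E_\nu[\nu(N-S);S<N/2]\sim\nu(N)$, by dominated convergence. Thus
$Z_N\sim L^2\nu(N)$, and the claims follow.
\end{proof}

\section{Discussion}\label{discussion}
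We treat in turn the tails, the correlation of volatility and the crossover to a
Gaussian. Put $\mu=2(b-1)$. For tree coalitions $\mu=3$.

\subsection{Distribution of returns and of volatility}

\begin{theorem}\label{tails}
Fix $T$, and let $\Phi:\mathbb R^T\to[0,\infty)$ be Lipschitz and positively
homogeneous of degree one. As $y\to\infty$, with $y^2/N\to0$ in the closed market,
\[
y^\mu\,\P\big(\Phi(r_1,\dots,r_T)>y\big)\to
\frac{c\,|\Lambda|}{b-1}\,\E\big[\Phi(\phi_1(x),\dots,\phi_T(x))^\mu\big].
\]
\end{theorem}
The choices $|r_1|$, $|r_1+\dots+r_T|$ and $T^{-1}\sum|r_t|$ give the cubic law
for returns over every fixed horizon and for the averaged volatility of \cite{Liu}.

\begin{proof}
At time 0, let $X$ be the size of the largest trading coalition, $x^*$ its site,
and $Y$ the total size of the other trading coalitions. Let $\Pi$ count the jumps into or out
of $\Lambda$ up to time $T\Delta$. Since $g$ is bounded, $\Pi$ is dominated by a
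Poisson variable. In the closed market, outside an event of probability
$O(N^{1-b})=o(y^{-\mu})$, there is a majority with $S<N/4$, and $\Pi<N/4$. The
market maker then stays the same.

We have $|D_t-\phi_t(x^*)X|\le Y+2\Pi$, and the signed square root is H\"older
continuous with exponent $1/2$. Hence
\[
\big|\Phi(r_1,\dots,r_T)-\sqrt X\,\Phi(\phi_1(x^*),\dots,\phi_T(x^*))\big|
\le C\sqrt{Y+\Pi}.
\]
A large $Y$ needs two large coalitions, so $\P(Y+\Pi>\delta y^2)=o(y^{-\mu})$ for
each $\delta>0$. Moreover $\P(X>z)\sim c|\Lambda|z^{1-b}/(b-1)$ for $1\ll z\ll N$.
In the closed market this follows from lemma \ref{static}, because $S>\sqrt{zN}$
has probability $o(z^{1-b})$. Finally, the factor multiplying $\sqrt X$ is independent of
$X$ and takes finitely many values.
\end{proof}

\subsection{Correlation of volatility}
Under a cubic law $r_t^2$ has infinite variance. We therefore measure volatility
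by $|r_t|^q$ with $0<q<b-1$, the usual choice being $q=1$. Set
\begin{equation}\label{const}
s=\frac q2,\qquad \gamma=\frac{b-1}2-s\in(0,1),\qquad
K=\frac{\Gamma(\gamma)\,\Gamma(1+s/2)^2}{2^{2\gamma+1}\,\Gamma((b+1-s)/2)^2}.
\end{equation}

\begin{theorem}\label{memory}
(a) In the closed market, as $\tau\to\infty$ with $\tau/N^2\to0$,
\[
\Cov(|r_0|^q,|r_\tau|^q)\sim\alpha^2cK\sum_{x\ne0}\Big(\frac{R_x}{\Delta\tau}\Big)^\gamma,
\]
where $R_x$ is the effective resistance between $x$ and $0$ on the torus with bond
conductances $1/6$.

\noindent(b) In the extended market, as $\tau\to\infty$,
\[
\Cov(|r_0|^q,|r_\tau|^q)\sim\alpha^2cK\,|\Lambda|
\Big(\frac{\sqrt3\,(b-1)}{4\pi}\,\frac{\log\tau}{\Delta\tau}\Big)^\gamma .
\]
\end{theorem}

The variance of $|r_0|^q$ has a finite positive limit, so the normalized
autocorrelation decays in the same way. For $q=1$ the two exponents obey
\[
\gamma=(\mu-2)/4,
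\]
and tree coalitions give $\gamma=1/4$. For uniform trees
$cK=\Gamma(1/4)^3/(8\pi^{3/2})$. As a check, the formula for $K$ evaluated at $s=1$,
$b>3$ is the mean-field amplitude in eq.~(5.4) of \cite{GL}.

The mechanism is simple. The size of a large coalition performs a nearly
unbiased random walk, so those larger than $m\approx\sqrt{\tau/R}$ survive for a
time $\tau$. They carry a variance of order $m^{q+1-b}$. Here $R$ is the resistance
between the coalition and the places that can store its members. In the plane
these are other large coalitions, at distance about $m^{(b-1)/2}$. The rest of this
subsection is the proof.

\paragraph{Reduction to a variational problem}
Call a function $u$ of $\eta_\Lambda=(\eta_x)_{x\in\Lambda}$ \emph{admissible with
coefficient} $a\ge0$ if
\begin{equation}\label{adm}
|u(\eta)-a\eta_x^s|\le C\Big(1+\sum_{y\in\Lambda\setminus\{x\}}\eta_y\Big)^s
\quad\hbox{for every }x\in\Lambda .
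\end{equation}
In the closed market we require that $u$ be translation invariant, equal a fixed
such function on $\cM_0$, and be $O(N^s)$ when there is no majority. Put
$\tilde u=u-\E u$ and $C_u(t)=\E[\tilde u(\eta(0))\,\tilde u(\eta(t))]$. By
reversibility, $C_u$ is nonnegative and nonincreasing.

From now on $\lambda\to0$, with $\lambda N^2\to\infty$ in the closed market. In the
extended market put
\[
R_x=R=\frac{\sqrt3\,(b-1)}{4\pi}\log\frac1\lambda .
\]
In both markets put
\[
m_x=(\lambda R_x)^{-1/2},\qquad m=\max_{x\in\Lambda}m_x,\qquad
Q=\frac c\lambda\sum_{x\in\Lambda}m_x^{-2\gamma},\qquad J=K\,\Gamma(1-\gamma).
\]
All the $m_x$ are of the same order, $m\to\infty$, and $m=o(N)$.

\begin{proposition}\label{laplace}
For admissible $u$, $\displaystyle\int_0^\infty e^{-\lambda t}C_u(t)\,dt=(a^2J+o(1))\,Q$.
\end{proposition}

\begin{proof}[Proof of theorem \ref{memory}]
Take $R_x$ at $\lambda=1/\tau$, and let
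\[
\bar C(t)=C_u(t\Delta\tau)\Big/\;c\sum_{x\in\Lambda}\big(R_x/\Delta\tau\big)^\gamma .
\]
By the proposition, the Laplace transform of $\bar C$ at each $p>0$ tends to
$a^2Jp^{\gamma-1}$, which is the transform of $a^2Kt^{-\gamma}$. The continuity
theorem \cite[XIII.1]{Feller} gives convergence of the integrals over bounded
intervals. Since $\bar C$ is monotone,
\begin{equation}\label{point}
\bar C(1)\to a^2K .
\end{equation}
Now take $u(\eta)=\E[|D_0|^s\mid\eta]$. Since $s<1$, we have
$\big||z+z'|^s-|z|^s\big|\le|z'|^s$, so $u$ is admissible with $a=\alpha$. The
decisions at different steps are independent, so
$\Cov(|r_0|^q,|r_\tau|^q)=C_u(\Delta\tau)$ for $\tau\ge1$.
\end{proof}

To prove the proposition we use the variational formula for the resolvent, a
standard tool for lattice gases (see for instance \cite{LQSY}). Let
\[
\nabla_xF(\eta)=F(\eta+\delta_x)-F(\eta),\qquad
\cD(h)=\frac16\sum_{{\rm bonds}\ xy}(h(x)-h(y))^2 .
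\]
Since $g(\eta_x)\nu(\eta_x)=\nu(\eta_x-1)$, the Dirichlet forms of the extended and
closed markets are respectively
\[
\cE(F)=\E\,\cD(x\mapsto\nabla_xF),\qquad
\cE(F)=\frac1{Z_N}\sum_\xi\nu(\xi)\,\cD\big(x\mapsto F(\xi+\delta_x)\big),
\]
where $\xi$ runs over the states with $N-1$ agents. With
$\|F\|_\lambda^2=\lambda\|F\|^2+\cE(F)$,
\begin{equation}\label{var}
\int_0^\infty e^{-\lambda t}C_u(t)\,dt
=\sup_F\big\{2\E[\tilde uF]-\|F\|_\lambda^2\big\}
=\sup_F\frac{\E[\tilde uF]^2}{\|F\|_\lambda^2}.
\end{equation}
On the infinite lattice it suffices to take bounded $F$ depending on finitely
many sites. Indeed, the rates are bounded and local, so the semigroup preserves
the bounded continuous functions with summable single-site oscillations. These
form a core. Their conditional expectations on growing finite sets converge in
$\|\cdot\|_\lambda$, because $\cE(F)\le2\sum_x\|\nabla_xF\|^2$.

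In the closed market, write $F^o$ for the restriction of $F$ to $\cM_o$. We view it
as a function of $\eta_\Lambda$ after translating $o$ to $0$, and put
$\nabla_0F^o=0$. By lemma \ref{static}, the states with $S=O(m)$ contribute to
$\|F\|_\lambda^2$ the amount
\begin{equation}\label{well}
(1+o(1))\,L^{-2}\sum_o\E_\nu\big[\lambda(F^o)^2+\cD(\nabla F^o)\big],
\end{equation}
with the expectation restricted to those states.

\paragraph{The continuum problem}
\begin{lemma}\label{cont}
(i) $\displaystyle\sup_{\zeta\in C_c^\infty(0,\infty)}
\int_0^\infty(2z^s\zeta-\zeta^2-\zeta'^2)\,z^{-b}dz=J$.

\noindent(ii) For each $\varepsilon>0$ there are arbitrarily large $A$ and a bounded,
piecewise continuous $v$ on $(0,A]$, vanishing near $0$, such that
\[
\int_0^A\big(v^2z^{-b}+j^2z^b\big)\,dz\le J+\varepsilon,\qquad
j(z)=\int_z^A(y^s-v(y))\,y^{-b}dy .
\]
\end{lemma}
\begin{proof}
Put $\beta=(b+1)/2$ and $\zeta=z^\beta w$. Let
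$\hat w(k)=\int w(z)J_\beta(kz)z\,dz$ be the Hankel transform. Then
\[
\int(\zeta^2+\zeta'^2)z^{-b}dz=\int\Big(w^2+w'^2+\frac{\beta^2w^2}{z^2}\Big)z\,dz
=\int(1+k^2)\hat w^2k\,dk .
\]
Also $\int z^{s-b}\zeta\,dz=\int z^{-\gamma}w\,dz=\int\hat f\,\hat w\,k\,dk$, where by
\cite[10.22.43]{DLMF}
\[
\hat f(k)=\int_0^\infty z^{-\gamma}J_\beta(kz)\,dz
=2^{-\gamma}k^{\gamma-1}\frac{\Gamma(1+s/2)}{\Gamma(\beta-s/2)} .
\]
The exchange of integrals is valid because the partial integrals are
$O(k^{\gamma-1})$ and $\hat w$ decays rapidly. For $\beta\ge1$ the Bessel operator is
essentially self-adjoint on $C_c^\infty(0,\infty)$, so the functions $\hat w$ are
dense in $L^2((1+k^2)k\,dk)$. The supremum is thus $\int\hat f^2k\,dk/(1+k^2)$. This
equals $J$, since $\int k^{2\gamma-1}dk/(1+k^2)=\Gamma(\gamma)\Gamma(1-\gamma)/2$.

For (ii), let $\zeta_*$ be the maximizer in the completed space and let
$j_*=z^{-b}\zeta_*'$. Then
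\[
-j_*'=(z^s-\zeta_*)z^{-b},\qquad \int(\zeta_*^2z^{-b}+j_*^2z^b)\,dz=J .
\]
Take $v=\zeta_*1_{[A_0,A]}$, so that
\[
j(z)=j_*(z)-j_*(A)+1_{z<A_0}\int_z^{A_0}\zeta_*y^{-b}dy .
\]
By Cauchy--Schwarz the last term is $O(z^{(1-b)/2})$, so its norm in $L^2(z^bdz)$
vanishes as $A_0\to0$. The middle term has squared norm $j_*(A)^2A^{b+1}/(b+1)$ on
$(0,A]$. This vanishes along a sequence $A\to\infty$, since $\int j_*^2z^bdz<\infty$.
\end{proof}

\paragraph{An inequality on finitely many sites}
Fix $\varepsilon$, $A$ and $v$ as in lemma \ref{cont}. Let
$\Omega=\{\eta_x\le Am_x\hbox{ for all }x\in\Lambda\}$, and let $\E_\Omega$ refer to
the product law conditioned on $\Omega$. Write $\eta_{(1)}\ge\eta_{(2)}$ for the two
largest sizes in $\Lambda$, with $\eta_{(2)}=1$ if $|\Lambda|=1$. Define
\[
\cA(G)=\E_\Omega\Big[\lambda G^2+\max_{x\in\Lambda}\frac{(\nabla_xG)^2}{R_x}\Big].
\]

\begin{lemma}\label{box}
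Let $u_\lambda=a\sum_{x\in\Lambda}\eta_x^s+e$, where
$|e|\le o(1)\eta_{(1)}^s+C\eta_{(2)}^s$ on $\Omega$. Then, uniformly over functions
$G$ of $\eta_\Lambda$,
\[
\Cov_\Omega(u_\lambda,G)^2\le\big(a^2(J+\varepsilon)+o(1)\big)\,Q\,\cA(G).
\]
\end{lemma}
\begin{proof}
We first dispose of $e$. In one variable, Cauchy--Schwarz gives
\[
(G(n)-G(1))^2\le2\sqrt n\sum_{k<n}\sqrt k\,(\nabla G(k))^2 .
\]
Multiplying by $\nu(n)/n^2$ and summing gives Hardy's inequality
\[
\E_\Omega[(G-G(1))^2/\eta^2]\le C\,\E_\Omega(\nabla G)^2 .
\]
Apply it to one coordinate after another. Freezing a coordinate at 1 costs at most a
factor $1/\nu(1)$, so
\[
\E_\Omega\frac{(G-G(1,\dots,1))^2}{\eta_{(1)}^2}\le C\sum_x\E_\Omega(\nabla_xG)^2
\le\frac{C\cA(G)}{\lambda m^2}.
\]
Since $2s<b-1$, we have $\E_\Omega e=O(1)$ and
$\E_\Omega[\eta_{(1)}^2\eta_{(2)}^{2s}]=O(m^{3-b})$. Also
$\E_\Omega\eta_{(1)}^{2+2s}=O(m^{2s+3-b})$, and $2s+3-b=2-2\gamma$. Hence
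$\E_\Omega[\eta_{(1)}^2(e-\E_\Omega e)^2]=o(m^{2-2\gamma})$. By Cauchy--Schwarz,
$\Cov_\Omega(e,G)^2=o(Q)\cA(G)$.

For the main term, write $n^s=v_x(n)+y_x(n)$ with $v_x(n)=m_x^sv(n/m_x)$, and put
\[
U_x(n)=\frac1{\nu(n)}\sum_{n<k\le Am_x}\big(y_x(k)-\E_\Omega y_x\big)\nu(k).
\]
These functions are evaluated at $\eta_x$. Summation by parts gives
$\Cov_\Omega(y_x,G)=\E_\Omega[U_x\nabla_xG]$. The $v_x$ are independent, so
Cauchy--Schwarz yields
\[
\Cov_\Omega\Big(\sum_x\eta_x^s,G\Big)^2\le
\Big[\frac1\lambda\sum_x\E_\Omega v_x^2+\E_\Omega\Big(\sum_x\sqrt{R_x}\,|U_x|\Big)^2\Big]\cA(G).
\]
We have $|U_x(n)|\le Cn^{s+1}$ and $m_x^{-s-1}U_x(\lfloor m_xz\rfloor)\to z^bj(z)$.
Since $z^{2s+2-b}$ is integrable at $0$, dominated convergence gives
\[
\frac1\lambda\E_\Omega v_x^2+R_x\E_\Omega U_x^2
=\frac c\lambda\,m_x^{-2\gamma}\Big(\int_0^A(v^2z^{-b}+j^2z^b)\,dz+o(1)\Big).
\]
The cross terms factorize. They are $o(Q)$, because
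$\E_\Omega|U_x|\le C\sum_{n\le Am}n^{s+1-b}=o(m^{1-\gamma})$.
\end{proof}

\paragraph{Distant coalitions as reservoirs}
On the torus the majority coalition absorbs agents. In the plane the resistance to
infinity is infinite, and we use distant large coalitions instead.

\begin{lemma}\label{sinks}
In the extended market, $G=\E[F\mid\eta_\Lambda]$ satisfies
$\cA(G)\le(1+o(1))\|F\|_\lambda^2$, uniformly over bounded $F$ depending on finitely
many sites.
\end{lemma}
\begin{proof}
Let $M=\lceil\lambda^{-1/2}\rceil$ and $\chi(n)=(M-|n-2M|)_+/M^2$. Put
\[
\psi(n)=\frac{\chi(n)}{\nu(n)},\qquad \psi^*(n)=\frac{\chi(n-1)-\chi(n)}{\nu(n)} .
\]
Then $\E\psi=1$, $\E\psi^*=0$, $\|\psi\|^2\le CM^{b-1}$ and $\|\psi^*\|^2\le CM^{b-3}$.
Given all coordinates but $\eta_y$, the variables $\psi(\eta_y)\nabla_yF$ and
$\psi^*(\eta_y)F$ have the same mean.

Let $d=\lceil(M^{b-1}\log M)^{1/2}\rceil$, so that $(\sqrt3/\pi)\log d\sim R$. In
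lattice coordinates let $B_i=[id,(i+1)d)\times[0,d)$ for $i\ge1$. For small
$\lambda$ these blocks avoid $\Lambda$. Put
\[
p_y=\frac{\psi(\eta_y)}{d^2},\qquad P_i=\sum_{y\in B_i}p_y,\qquad W_i=\prod_{k<i}(1-P_k).
\]
The $P_i$ are independent, with mean 1 and variance $\delta^2\le C/\log M$. Hence
$\|W_i\|=\delta^{i-1}$, and the telescoping sum $\sum_iW_iP_i$ equals 1 in $L^2$.

Let $U$, with $\|U\|=1$, and $x\in\Lambda$ both be functions of $\eta_\Lambda$. Put
$\sigma_i=\sum_{y\in B_i}p_y(\delta_x-\delta_y)$. Inserting $\sum_iW_iP_i=1$ gives
\begin{align}
\E[U\nabla_xF]={}&\sum_i\E\Big[UW_i\sum_y\sigma_i(y)\nabla_yF\Big]\nonumber\\
&+\frac1{d^2}\sum_i\E\Big[UW_iF\sum_{y\in B_i}\psi^*(\eta_y)\Big].\label{split}
\end{align}
By independence and Cauchy--Schwarz, the second line is at most
\[
\frac{\|\psi^*\|\,\|F\|}{d(1-\delta)}\le C\sqrt{\lambda/\log M}\;\|F\| .
\]

For the first line, let $\mathfrak a$ be the potential kernel of simple random walk
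on $V$. It satisfies $\mathfrak a(0)=0$ and
$\mathfrak a(y)=(\sqrt3/\pi)\log|y|+O(1)$ for $y\ne0$ \cite[ch.~4]{LL}. For finitely
supported $h$ and $\sigma$ with $\sum\sigma=0$, Cauchy--Schwarz in Fourier space gives
\[
\Big(\sum\sigma h\Big)^2\le I(\sigma)\,\cD(h),\qquad
I(\sigma)=-\sum_{y,y'}\sigma(y)\sigma(y')\,\mathfrak a(y-y').
\]
Let $Y,Y'$ be independent uniform points of $B_i$. Averaging over the independent
variables $p_y$, $y\in B_i$, we get
\begin{align*}
\E[I(\sigma_i)\mid\eta_\Lambda]
&=2\E\,\mathfrak a(Y-x)-\E\,\mathfrak a(Y-Y')+2\delta^2\,\E\,\mathfrak a(Y-x)\\
&\le(1+o(1))R+C\log i ,
\end{align*}
because $\E\log|Y-x|=\log(id)+O(1)$ and $\E\log_+|Y-Y'|=\log d+O(1)$. The first line
of (\ref{split}) is therefore at most
\[
\sum_i\delta^{i-1}\big((1+o(1))R+C\log i\big)^{1/2}\,\cE(F)^{1/2}
=(1+o(1))\sqrt{R\,\cE(F)} .
\]
Now $\E[U\nabla_xF]=\E[U\nabla_xG]$, and its supremum over $U$ and $x$ is
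$\|\max_x|\nabla_xG|\,\|$. Together with $\|G\|\le\|F\|$ and $\nu(\Omega)\to1$, this
proves the lemma.
\end{proof}

\paragraph{Upper bound in proposition \ref{laplace}}
In the extended market let $\cB=\Omega$. In the closed market, regard $\Omega$ as a
subset of $\cM_0$ and let $\cB$ be the union of its $L^2$ translates. By (\ref{adm})
and lemma \ref{static},
\begin{equation}\label{out}
\E[\tilde u;\cB]^2=\E[\tilde u;\cB^c]^2\le\E[\tilde u^2;\cB^c]\le C(Am)^{-2\gamma}
\end{equation}
for small $\lambda$, with $C$ independent of $A$.

In the extended market, with $G=\E[F\mid\eta_\Lambda]$,
\[
\E[\tilde uF;\cB]=\nu(\Omega)\,\Cov_\Omega(u,G)+\E[\tilde u;\cB]\,\E_\Omega G .
\]
In the closed market, by translation invariance,
\[
\E[\tilde uF;\cB]=L^{-2}\sum_o\Big(\nu(\Omega)\,\Cov_\Omega(\tilde uH,F^o)
+\E[\tilde u;\cB]\,\E_\Omega F^o\Big).
\]
Lemma \ref{box} applies to $u$ and to $\tilde uH$: use (\ref{adm}) at the largest
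coalition, and note that $H\to1$ on $\Omega$. Lemma \ref{sinks} bounds $\cA(G)$. In
the closed market, the definition of effective resistance gives
$(\nabla_xF^o)^2\le R_x\cD(\nabla F^o)$, because $\nabla_0F^o=0$. So (\ref{well}) gives
$L^{-2}\sum_o\cA(F^o)\le(1+o(1))\|F\|_\lambda^2$.

The remaining terms, including $\E[\tilde uF;\cB^c]$, are at most
$C(Am)^{-\gamma}\|F\|$ by (\ref{out}). In both markets we obtain
\[
|\E[\tilde uF]|\le\big(a\sqrt{J+\varepsilon}+CA^{-\gamma}+o(1)\big)\sqrt Q\,\|F\|_\lambda .
\]
Insert this in (\ref{var}), then let $A\to\infty$ and $\varepsilon\to0$.

\paragraph{Lower bound in proposition \ref{laplace}}
For $x\in\Lambda$, let $h_x(y)$ be the probability that a random walk from $y$ hits
$x$ before it is killed. In the closed market we kill it at $0$, so that
$R_x\cD(h_x)=1$. In the extended market we kill it at distance $\lambda^{-\kappa}$ from
$x$, where $0<\kappa<(b-1)/4$. Then $1/\cD(h_x)$ is the Green function of that disc at
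its centre, which is asymptotic to $(\sqrt3/\pi)\log\lambda^{-\kappa}$
\cite[ch.~4]{LL}. In both cases $R_x\cD(h_x)$ has a limit $\vartheta$, equal to $1$ or
to $(b-1)/(4\kappa)$.

We work first under the product law. The variable
\[
Y_x=\sum_{y\ne x}h_x(y)(\eta_y-\rho_c)
\]
is independent of $\eta_x$, and
\begin{equation}\label{noise}
R_x\,\P_\nu(|Y_x|>\delta m)\to0\quad\hbox{for each }\delta>0 .
\end{equation}
On the torus this holds because $Y_x$ has a fixed law. In the plane, choose $p$ with
$\max(1,4\kappa)<p<b-1$. Independent centred variables satisfy
$\E|\sum X_i|^p\le2\sum\E|X_i|^p$ for $1\le p\le2$ \cite{vBE}. So the probability is
at most $C\lambda^{-2\kappa}m^{-p}=C\lambda^{p/2-2\kappa}R^{p/2}$, which gives
(\ref{noise}).

Take a smooth $\zeta$ supported in $[A_0,A]$, with $A_0>0$. Take a smooth cutoff
$\theta$ equal to 1 on $[A_0/2,2A]$ and supported in $[A_0/4,3A]$. With
$X_x=\eta_x+Y_x$, put
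\[
F_x=\theta(\eta_x/m_x)\,\zeta(X_x/m_x),\qquad F=\frac a\lambda\sum_{x\in\Lambda}m_x^sF_x .
\]
By (\ref{noise}), (\ref{adm}) and convergence of Riemann sums,
\begin{align*}
\E_\nu[\tilde uF_x]&=c\,m_x^{s+1-b}\Big(a\int z^{s-b}\zeta\,dz+o(1)\Big),\\
\E_\nu F_x^2&=c\,m_x^{1-b}\Big(\int\zeta^2z^{-b}dz+o(1)\Big).
\end{align*}
The gradient is
\begin{align*}
\nabla_yF_x={}&\theta\Big(\frac{\eta_x}{m_x}\Big)
\Big[\zeta\Big(\frac{X_x+h_x(y)}{m_x}\Big)-\zeta\Big(\frac{X_x}{m_x}\Big)\Big]\\
&+1_{y=x}\Big[\theta\Big(\frac{\eta_x+1}{m_x}\Big)-\theta\Big(\frac{\eta_x}{m_x}\Big)\Big]
\zeta\Big(\frac{X_x+1}{m_x}\Big).
\end{align*}
By the mean value theorem, the energy $\cD$ of the first line is at most
\[
\theta(\eta_x/m_x)^2\big(|\zeta'(X_x/m_x)|+C/m\big)^2m_x^{-2}\,\cD(h_x).
\]
The second line is $O(1/m)$. It vanishes unless $\eta_x$ is of order $m$ and
$|Y_x|>A_0m_x/4$. By (\ref{noise}) its mean energy is
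$o(m^{-1-b}/R_x)=o(\lambda m^{1-b})$. Hence
\[
\E_\nu\cD(\nabla F_x)\le c\,\lambda m_x^{1-b}\Big(\vartheta\int\zeta'^2z^{-b}dz+o(1)\Big).
\]
Cross terms between $F_x$ and $F_{x'}$ require both $\eta_x$ and $\eta_{x'}$ to be of
order $m$. They are $O(m^{2-2b})$ in the norm and $O(m^{-2b})$ in the energy. Both are
negligible, since $R_xm^{1-b}\to0$. Altogether,
\[
2\E[\tilde uF]-\|F\|_\lambda^2\ge
Q\Big(a^2\int(2z^s\zeta-\zeta^2-\vartheta\zeta'^2)z^{-b}dz+o(1)\Big)
\]
in the extended market.

In the closed market, use this $F$ on $\cM_0$, its translates on the other $\cM_o$,
and $0$ elsewhere. The torus minus a site is connected, so $h_x>0$ on $\Lambda$.
Therefore $F$ is supported where $S=O(m)$. Lemma \ref{static} and (\ref{well}) then
give the same inequality.

Finally let $\kappa\to(b-1)/4$, optimize over $\zeta$, and apply (\ref{var}) and
lemma \ref{cont}(i). This completes the proofs of proposition \ref{laplace} and
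theorem \ref{memory}. \qed

\subsection{Crossover to a Gaussian}

\begin{theorem}\label{gauss}
Suppose that $\phi_t$ and $-\phi_t$ have the same law. Then the returns are
martingale differences, and hence uncorrelated. As $T\to\infty$, with $N\to\infty$ at
any speed in the closed market, $T^{-1/2}(r_1+\dots+r_T)$ converges in law to
${\cal N}(0,\sigma^2)$, where $\sigma^2=\lim\E|D_0|\in(0,\infty)$.
\end{theorem}
\begin{proof}
Given the path of $\eta$, the $r_t$ are independent and symmetric. Their variances
are $u(\eta(t\Delta))$, where $u=\E[|D_0|\mid\eta]$. Since $\nu$ has a finite mean,
lemma \ref{static} shows that $r_0^2$ and $u$ are uniformly integrable and that $\E u$
converges.

Each truncation $u_k=\min(u,k)$ is admissible with $a=0$. By (\ref{point}) and the
monotonicity of $C_{u_k}$, we have $C_{u_k}(t)\to0$ as $t,N\to\infty$. Hence
$T^{-1}\sum_{t\le T}u(\eta(t\Delta))\to\sigma^2$ in probability. The conditional
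Lindeberg sum has mean $\E[r_0^2;|r_0|>\delta\sqrt T]\to0$. The Lindeberg--Feller
theorem, applied conditionally on $\eta$, gives the result.
\end{proof}

\section{Conclusions and future developments}\label{conclusions}
A lattice gas of tree-shaped coalitions with square-root impact has cubic tails for
returns and volatility, and volatility memory with exponent $1/4$. With symmetric
decisions it also has uncorrelated returns and a Gaussian limit. This supplies the
volatility decay and the volatility distribution that \cite{Cas} did not match. The
exponents do not depend on the activity, the trading interval or the contact
weights $\omega$.

The results concern our variant and not the program simulated in \cite{Cas}. We have
dropped budget constraints, so we say nothing about the distribution of wealth. The
closed market also relies on the majority coalition being passive. The value
$b=5/2$ is stable under changes of parameters but not under every change of rule.
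Step (b) corresponds, for uniform trees, to giving equal weight to all arrangements of the agents into one
tree per site. Examining a random member instead of a random link would give
$b=3/2$.

The model makes a further prediction that can be tested: for $0<q<3/2$, the
correlation of $|r_t|^q$ has exponent $(3-2q)/4$. We have not compared this
dependence on $q$ with data. Natural next steps are to restore capital constraints
and to let the trees persist between meetings.

\end{document}
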